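\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathsf A}

\begin{document}

\title[The complete heat trace expansion]{The complete heat trace expansion on curvilinear polygonal domains}
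\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the heat trace of a curvilinear polygonal domain in a surface, with any mixture of Dirichlet, Neumann, and Robin conditions, has no logarithmic terms at any order. The same holds for curvilinear polyhedra in every dimension. For surfaces we show that each vertex term is a universal polynomial in the local geometry, and we compute the coefficients of $t^{1/2}$ and $t$ for all angles and boundary conditions. As an application we prove a conjecture of Schueth on geodesic polygons.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues $\lambda_j$ of the Laplacian do not determine a domain $\Omega$, but they do determine each term in the short time expansion of its heat trace,
\[\Tr H^\Omega(t)=\sum_j e^{-\lambda_jt}.\]
For smoothly bounded surfaces, the work of Kac \cite{kac} and of McKean and Singer \cite{ms} recovers the area, perimeter, and Euler characteristic in this way. There the expansion proceeds in powers of $t^{1/2}$, and each coefficient is the integral of a universal curvature polynomial \cite{bg}. For Euclidean polygons the expansion stops after three terms, the last of which comes from the vertices \cite{vdbs}. Our subject is the class of domains having both curvature and vertices.

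\begin{definition}
A \emph{curvilinear polygonal domain} is a compact domain $\Omega$ in a smooth Riemannian surface, bounded by finitely many disjoint simple closed curves, each made of finitely many smooth closed arcs. The arcs are the \emph{edges} and their endpoints are the \emph{vertices}. All interior angles lie in $(0,2\pi)$, and they may equal $\pi$.
\end{definition}

Nursultanov, Rowlett, and Sher \cite{nrs} proved that the heat trace of such a domain has a polyhomogeneous expansion, which begins
\[a_{-1}t^{-1}+a_{-1/2}t^{-1/2}+a_0+O(t^{1/2}\log t).\]
They computed these three coefficients and left open whether logarithms occur. For planar domains with a pure Dirichlet or pure Neumann condition, Looi and Sher \cite{ls} obtained one more term with remainder $O(t\log t)$, and they expected $O(t)$ to be true. They expressed the Dirichlet vertex term as an integral of the heat kernel of a sector, found its sign, and evaluated it at the angles $\pi/N$. They evaluated the Neumann term at a right angle. For geodesic polygons, U\c car \cite{ucar} computed all Dirichlet coefficients in constant curvature. In variable curvature, Schueth \cite{sch1} computed the vertex terms through order $t^2$ for angles $\pi/N$, under a symmetry assumption.

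Logarithms are known to be absent for piecewise flat spaces \cite{cheeger} and for the Zaremba problem on a smooth boundary \cite{seeley}. The general theory of conic and stratified spaces allows them \cite{bs,hlv}. Schueth \cite{sch2} shows that a term $t\log t$ really occurs at a curved, rotationally symmetric cone point, although not when the cone is cut from a smooth surface.

We take $\Delta=-\operatorname{div}\operatorname{grad}$. Each edge carries either the Dirichlet condition or the Robin condition $\dn u=\kappa u$, where $\mathbf n$ is the inward normal. The function $\kappa$ is real and smooth on the closed edge, and may have either sign. The Neumann condition is the case $\kappa=0$. We denote the two parts of the boundary by $\pa_D\Omega$ and $\pa_R\Omega$, and set $\kappa=0$ on $\pa_D\Omega$. The Gauss curvature is $K$. The geodesic curvature is $k$, and it is positive for a disk.

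At a vertex $V$ of angle $\alpha$, label the two sides $i=0,1$. Put $\eps_i=0$ for a Dirichlet side and $\eps_i=1$ for a Robin side. Let $k_i,\kappa_i$ be the limits of $k,\kappa$ at $V$, and let $k_i',\kappa_i'$ be their derivatives in arclength measured away from $V$. An $n$th derivative of $k$ or $\kappa$ has \emph{weight} $n+1$, and an $n$th derivative of $K$ has weight $n+2$. For $\mu,\nu>0$ define
\begin{align*}
c(\mu)&=\coth\alpha\mu,& s(\mu,\nu)&=(\sinh\alpha\mu\,\sinh\alpha\nu)^{-1}&&\text{if }\eps_0=\eps_1,\\
c(\mu)&=\tanh\alpha\mu,& s(\mu,\nu)&=-(\cosh\alpha\mu\,\cosh\alpha\nu)^{-1}&&\text{if }\eps_0\ne\eps_1,
\end{align*}
and
\begin{gather*}
p_i(\mu,\nu)=\begin{cases}\frac12k_i\mu\nu,&\eps_i=0,\\ \frac14k_i(1+\mu^2+\nu^2)-\kappa_i,&\eps_i=1,\end{cases}
\qquad I_n=\int_0^\infty\mu^n\bigl(c(\mu)-\coth\pi\mu\bigr)d\mu,\\
S=\frac{\sinh\pi\mu\,\sinh\pi\nu}{(\cosh\pi\mu+\cosh\pi\nu)^2},\qquad
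c_*=\frac{1+\cosh\pi\mu\,\cosh\pi\nu}{\sinh\pi\mu\,\sinh\pi\nu}.
\end{gather*}

\begin{theorem}\label{thm:main}
For every curvilinear polygonal domain with these boundary conditions,
\begin{equation}\label{eq:exp}
\Tr H^\Omega(t)\sim\sum_{j=-2}^\infty a_{j/2}\,t^{j/2}\qquad(t\to0).
\end{equation}
Each $a_{j/2}$ is the sum of the interior and boundary integrals of the smooth theory and of one term $v_j(V)$ for each vertex. Here $v_j=0$ for $j<0$. For $j\ge0$, $v_j$ is a universal polynomial of weight $j$ in the jets at $V$ of $K$, and of $k$ and $\kappa$ on the two sides. Its coefficients depend only on $\eps_0,\eps_1$ and, smoothly, on $\alpha$. The first two coefficients beyond those of \cite{nrs} are
\begin{align}
a_{1/2}={}&\frac1{256\sqrt\pi}\Bigl(\int_{\pa_D\Omega}(k^2-8K)+\int_{\pa_R\Omega}(5k^2+8K-32k\kappa+64\kappa^2)\Bigr)+\sum_Vv_1(V),\label{eq:ahalf}\\
a_1={}&\frac1{60\pi}\int_\Omega K^2+\frac1\pi\int_{\pa_D\Omega}\Bigl(\frac{k^3}{315}+\frac{Kk}{30}-\frac{\dn K}{24}\Bigr)\label{eq:aone}\\
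&+\frac1\pi\int_{\pa_R\Omega}\Bigl(\frac{k^3}{45}+\frac{Kk}{30}+\frac{\dn K}{24}-\frac{K\kappa}6-\frac{2k^2\kappa}{15}+\frac{k\kappa^2}3-\frac{\kappa^3}3\Bigr)+\sum_Vv_2(V),\notag
\end{align}
where
\begin{align}
v_1={}&\frac1{2\sqrt\pi}\int_0^\infty(p_0+p_1)(\mu,\mu)\,\bigl(c(\mu)\tanh\pi\mu-1\bigr)\,d\mu,\label{eq:v1}\\
v_2={}&\frac{\alpha(I_1+I_3)}{6\pi}K(V)+\frac1{6\pi}\sum_{i=0,1}\bigl((I_3+2\eps_iI_1)k_i'-6I_1\kappa_i'\bigr)\label{eq:v2}\\
&+\frac12\int_0^\infty\!\!\int_0^\infty S\,\Bigl((p_0^2+p_1^2)\bigl(c(\mu)c(\nu)-c_*\bigr)+2p_0p_1s\Bigr)\,d\mu\,d\nu.\notag
\end{align}
\end{theorem}

\begin{remark}
The integrals converge, because $S\le2e^{-\pi|\mu-\nu|}\tanh\pi\mu\tanh\pi\nu$ and $S(c_*-1)=\frac12\sech^2\frac{\pi(\mu+\nu)}2$. The $I_n$ that occur are elementary. If $\eps_0=\eps_1$, then
\[I_1=\frac{\pi^2-\alpha^2}{12\alpha^2},\qquad I_3=\frac{\pi^4-\alpha^4}{120\alpha^4},\qquad I_5=\frac{\pi^6-\alpha^6}{252\alpha^6}.\]
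Otherwise $I_1=-\frac{\pi^2+2\alpha^2}{24\alpha^2}$ and $I_3=-\frac{7\pi^4+8\alpha^4}{960\alpha^4}$. In both cases the vertex term of \cite{nrs} is $v_0=\alpha I_1/2\pi$. At a Dirichlet right angle, \eqref{eq:v1} equals $(k_0+k_1)/(32\sqrt\pi)$, in agreement with \cite{ls}. We do not evaluate $v_j$ for $j\geq3$, except in Theorem \ref{thm:schueth}.
\end{remark}

The absence of logarithms is not special to surfaces. The domains in the next result are defined in \S\ref{s:model}. They include all Lipschitz domains with a finite smooth triangulation.

\begin{theorem}\label{thm:poly}
On a curvilinear polyhedral domain of dimension $d$, with a Dirichlet or Robin condition on each boundary face, the heat trace has a complete asymptotic expansion in the powers $t^{j/2}$, $j\ge-d$.
\end{theorem}

We do not construct the heat kernel. We rescale the quadratic form by $T=\sqrt t$, and treat the position $x$ and the rescaled position $x/T$ as independent variables. The form domain stays fixed, so the local trace is smooth in $(T,x)$, and it converges exponentially as a coordinate of $x/T$ grows. Rescaled operator families go back to Br\"uning and Seeley \cite{bs}, and our exponential weights to Combes and Thomas \cite{ct}. To compute $v_1$ and $v_2$ we use a conformal model of the corner, as do Looi and Sher \cite{ls}, and carry the perturbation to second order with the Kontorovich--Lebedev transform. A few constants are then fixed by special cases, in the manner of \cite{bg}.

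In \S\ref{s:prelim} we collect the classical facts that we use. The model spaces and the basic estimate are in \S\ref{s:model}. We prove Theorem \ref{thm:poly} in \S\ref{s:poly}. In \S\ref{s:polygon} we prove Theorem \ref{thm:main} and give applications. The appendix contains the angular integrals.

\section{Analytic preliminaries}\label{s:prelim}

As in \cite{nrs}, $\Delta$ is the self-adjoint operator of the closed, semibounded form
\[\int_\Omega|\nabla u|^2+\int_{\pa_R\Omega}\kappa|u|^2,\qquad u\in H^1(\Omega),\quad u|_{\pa_D\Omega}=0.\]

\subsection{Surfaces with smooth boundary}
On a compact surface without vertices, and for smooth $f$,
\begin{equation}\label{eq:smooth}
\Tr(fe^{-t\Delta})\sim\sum_{j\ge-2}a^{\rm sm}_{j/2}(f)\,t^{j/2},\qquad
a^{\rm sm}_{j/2}(f)=\int_\Omega f\,\mathsf e_j+\sum_{l=0}^{j+1}\int_{\pa\Omega}(\dn^lf)\,\mathsf e_{j,l}.
\end{equation}
The densities are universal polynomials of weights $j+2$ and $j+1-l$, independent of orientation. For $j\le2$ they are computed in \cite{bg}; see also \cite[\S5.3]{vass}. For $f=1$ they give the integrals in \eqref{eq:ahalf} and \eqref{eq:aone}, after one integrates the multiples of $\Delta K$, $k''$ and $\kappa''$ which occur when $j=2$.

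If there are vertices, this integration leaves multiples of $k_i'$ and $\kappa_i'$ with coefficients depending only on $\eps_i$. We count these as part of $v_2$.

\subsection{Green's functions}
Let $W=\{r>0,\ 0<\theta<\alpha\}$ be the flat sector of any angle $\alpha>0$. On the sides $\theta_0=0$ and $\theta_1=\alpha$ impose the Dirichlet condition if $\eps_i=0$ and the Neumann condition if $\eps_i=1$. Let $g_\mu(\theta,\theta')\ge0$ be the corresponding Green's function of $-\pa_\theta^2+\mu^2$, and put $\gamma_\mu(\theta)=g_\mu(\theta,\theta)$.

The Kontorovich--Lebedev transform $h\mapsto\int_0^\infty hK_{\ii\mu}\,dr/r$ is unitary from $L^2(dr/r)$ onto $L^2(d\varrho)$, where $d\varrho=2\pi^{-2}\mu\sinh\pi\mu\,d\mu$. It turns $-(r\pa_r)^2+r^2$ into multiplication by $\mu^2$. So $(\Delta+\lambda)^{-1}$ on $W$ has the kernel
\begin{equation}\label{eq:green}
G=\int_0^\infty K_{\ii\mu}(r\sqrt\lambda)K_{\ii\mu}(r'\sqrt\lambda)\,g_\mu(\theta,\theta')\,d\varrho(\mu);
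\end{equation}
see \cite[\S2 and Appendix A]{nrs}. The free kernel $\frac1{2\pi}K_0(\sqrt\lambda|z-z'|)$ is given by the same formula, with $\cosh((\pi-|\theta-\theta'|)\mu)/(2\mu\sinh\pi\mu)$ in place of $g_\mu$.

By \cite[6.576.4]{gr},
\[N_p(\mu,\nu):=\int_0^\infty r^pK_{\ii\mu}K_{\ii\nu}\frac{dr}r=\frac{2^{p-3}}{\Gamma(p)}\Bigl|\Gamma\Bigl(\frac{p+\ii(\mu+\nu)}2\Bigr)\Gamma\Bigl(\frac{p+\ii(\mu-\nu)}2\Bigr)\Bigr|^2.\]
With $Q=(1+(\mu+\nu)^2)(1+(\mu-\nu)^2)$, this gives
\begin{equation}\label{eq:N}
N_3=\tfrac18QN_1,\qquad N_1^2\,d\varrho(\mu)\,d\varrho(\nu)=\mu\nu S\,d\mu\,d\nu.
\end{equation}
On the diagonal $\mu=\nu$ it gives
\begin{equation}\label{eq:Ndiag}
\begin{gathered}
N_1\,d\varrho=\tfrac12\mu\tanh\pi\mu\,d\mu,\qquad N_2\,d\varrho=\tfrac1\pi\mu^2d\mu,\\
N_4=\tfrac23(1+\mu^2)N_2,\qquad N_6=\tfrac45(4+\mu^2)N_4.
\end{gathered}
\end{equation}

\section{Model spaces}\label{s:model}

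\subsection{Fans}
A \emph{fan} $\cC\subset\R^n$ is a union of closed nonnegative coordinate orthants of dimension $d$. Their $(d-1)$-dimensional faces are \emph{walls}, and some walls are marked as Dirichlet. Let $\cH=L^2(\cC)$. Let $\cV$ consist of the functions that are $H^1$ on each orthant, whose traces agree on common walls and vanish on Dirichlet walls.

A set of \emph{coefficients} consists of a real symmetric matrix function $a$ and a function $m$ on each orthant, and a real function $b$ on each wall. All are bounded, and $a,m$ are uniformly positive. We write $P$ for the operator in $L^2(m\,dy)$ of the form
\[q(u,u)=\sum_{\text{orthants}}\int a\nabla u\cdot\nabla\bar u+\sum_{\text{walls}}\int b|u|^2,\qquad u\in\cV.\]

\begin{definition}
A compact Lipschitz domain $\Omega$ in a Riemannian manifold is a \emph{curvilinear polyhedral domain} if each point has a neighborhood in $\Omega$ parametrized by a neighborhood of $0$ in a fan, through a bi-Lipschitz map which is a smooth embedding on each orthant. In each chart $\pa\Omega$ and $\pa_D\Omega$ must be unions of walls, and $\kappa$ must be smooth on each wall.
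\end{definition}

In such a chart $\Delta$ has the form $P$, with coefficients smooth on each closed orthant and wall.

Curvilinear polygonal domains are polyhedral. Indeed, divide a corner by geodesic rays into pieces of angle less than $\pi$. Let $\Gamma_1,\dots,\Gamma_n$ be the sides and rays, in order, parametrized by arclength and written in normal coordinates. The maps
\begin{equation}\label{eq:chart}
(y_l,y_{l+1})\longmapsto\Gamma_l(y_l)+\Gamma_{l+1}(y_{l+1})
\end{equation}
are diffeomorphisms near $0$ from quadrants onto the pieces, and they agree on common walls. The same construction applies at smooth boundary points and interior points.

\subsection{Local traces}
Below, $\Phi(z)$ denotes either $e^{-z}$ or $(z+\Lambda)^{-d}$, where $\Lambda$ is large in terms of the bounds on the coefficients.

\begin{lemma}\label{lem:local}
Let $X\in\R^n$ and $\ell(Y)=|Y-X|$. Let $f$ be a bounded function on $\cC$ supported in $\{\ell\le d\}$.
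\begin{enumerate}
\item Suppose that $a,m,b,f$ depend smoothly on a parameter $\xi$, with uniform bounds and positivity, and that each $\xi$-derivative is bounded by a polynomial in $\ell$. Then $f\Phi(P)$ is smooth in $\xi$ in trace norm, and each derivative is bounded independently of $X$.
\item If two such problems coincide on $\{\ell<L\}$, their traces $\Tr(f\Phi(P))$ differ by at most $Ce^{-c_0L}$, with $C,c_0>0$ independent of $X$ and $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\sigma|\le1$ put $\cH_\sigma=e^{\sigma\ell}\cH$, $\cV_\sigma=e^{\sigma\ell}\cV$ and $\cV^*_\sigma=e^{\sigma\ell}\cV^*$. Let $\sA=q-zm$, where $z=-\Lambda+re^{\pm\ii\pi/4}$ and $r\ge0$. Conjugation by $e^{\sigma\ell}$ changes $q(u,u)$ by at most $C\|u\|_\cV\|u\|_\cH$. The wall integrals obey the same bound, by the trace inequality. For large $\Lambda$, the conjugated form multiplied by $e^{\pm3\pi\ii/8}$ therefore has real part at least a fixed multiple of $\|u\|_\cV^2$. By Lax--Milgram, $\sA^{-1}:\cV_\sigma^*\to\cV_\sigma$ is uniformly bounded. These inverses are consistent, since the spaces are nested.

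Let $\sigma<\sigma'$. The factor $e^{-(\sigma'-\sigma)\ell}$ absorbs polynomials, so $\sA:\cV_\sigma\to\cV^*_{\sigma'}$ and $m:\cH_\sigma\to\cH_{\sigma'}$ are smooth in $\xi$ with bounded derivatives. The same then holds for $\sA^{-1}:\cV^*_\sigma\to\cV_{\sigma'}$. Indeed, the resolvent identity gives $\pa_\xi\sA^{-1}=-\sA^{-1}(\pa_\xi\sA)\sA^{-1}$, and we iterate, dividing the interval $[\sigma,\sigma']$ among the factors.

On a unit cube the embedding $H^1\to L^2$ has singular values $O(j^{-1/d})$, so it lies in the Schatten class $\mathfrak S_{2d}$. The weight $e^{-(\sigma'-\sigma)\ell}$ is summable over the unit cubes of $\cC$, uniformly in $X$. Hence $\cV_\sigma\to\cH_{\sigma'}$ lies in $\mathfrak S_{2d}$, and by duality so does $\cH_\sigma\to\cV^*_{\sigma'}$. It follows that
\[R=(P-z)^{-1}=\sA^{-1}m:\cH_\sigma\to\cH_{\sigma'}\]
is smooth in $\xi$ with values in $\mathfrak S_d$. Since $f:\cH_1\to\cH$ is bounded, $fR^d$ is smooth in trace norm, uniformly in $z$. Finally, $e^{-P}$ is a constant multiple of $\int e^{-z}R^d\,dz$ over our contour. This proves (1).

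For (2) we may assume that $L$ is large. Let $\eta$ be a cutoff with bounded gradient, equal to $1$ for $\ell\le L-1$ and supported in $\{\ell<L\}$. Then
\[\eta R_1-R_2\eta=\sA_2^{-1}(\sA_2\eta-\eta\sA_1)\sA_1^{-1}m_1.\]
The middle factor is the form $\int a\nabla\eta\cdot(u\nabla\bar v-\bar v\nabla u)$. It is supported where $\ell\ge L-1$, so its norm from $\cV_\sigma$ to $\cV^*_{\sigma'}$ is $O(e^{-(\sigma'-\sigma)L})$. Telescoping shows that $f(\eta R_1^d-R_2^d\eta)$ has trace norm $O(e^{-c_0L})$. Multiply on the right by the indicator of $\{\ell\le d\}$ and take traces. For $\Phi=e^{-z}$, also integrate in $z$.
\end{proof}

\begin{remark}\label{rem:local}
The proof of (2) also applies if one problem is a curvilinear polyhedral domain with all lengths multiplied by $1/T$, $T\le1$. One continues $\ell$ by the constant $L$ outside the common ball. The trace inequality remains uniform, and the Schatten norms grow at most like a power of $1/T$.

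Now let $f$ be supported inside a chart. After rescaling, its support is covered by $O(T^{-d})$ unit cubes, and for each of them $L$ is comparable to $1/T$. So, up to $O(T^\infty)$, the trace $\Tr(fe^{-T^2\Delta})$ may be computed on the fan, with any extension of the coefficients.
\end{remark}

\section{The heat trace on a curvilinear polyhedral domain}\label{s:poly}

\begin{proposition}\label{prop:smooth}
Suppose that on each orthant or wall, $a,m,b$ and $f$ are restrictions of smooth functions on $\R^n$. Let these depend smoothly on a parameter $\xi$ in a closed cube. Assume that all derivatives are bounded, that $a,m$ are uniformly positive, and that $f$ is supported in a fixed compact set. Then $T^d\Tr(f\Phi(T^2P))$ extends to a smooth function of $(T,\xi)$ for $0\le T\le1$.
\end{proposition}

\begin{proof}
By linearity we may assume that $f$ vanishes off one orthant, $O=[0,\infty)^d\subset\R^d\subset\R^n$. For $x,X\in\R^d$, let $P_{T,x,X}$ be the operator on $\cC$, in the variable $Y$, whose coefficients are $a$, $m$ and $Tb$ evaluated at $x+T(Y-X)$. Put
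\[F(T,x,X)=\Tr\Bigl(\mathbf 1_{O\cap(X+[0,1]^d)}(Y)\,f\bigl(x+T(Y-X)\bigr)\,\Phi(P_{T,x,X})\Bigr).\]
The dilation $y=TY$ identifies $P_{T,TX,X}$ with $T^2P$, for every $X$. The integral in $X$ of the indicator is $\mathbf 1_O$. Therefore
\begin{equation}\label{eq:twoscale}
\Tr(f\Phi(T^2P))=\int_{\R^d}F(T,TX,X)\,dX.
\end{equation}
The function $F$ vanishes if some $X_i<-1$, and also if $|x|$ is large. By Lemma \ref{lem:local}(1), it is smooth in $(T,x,\xi)$, with derivatives bounded uniformly in $X$.

Let $i\le d$ and $h>0$. Translation by $he_i$ maps $\cC\cap\{Y_i>0\}$ onto $\cC\cap\{Y_i>h\}$, preserving each orthant and wall. It thus identifies the problems for $(T,x,X)$ and $(T,x,X+he_i)$ on balls of radius $X_i$ about their centers. By Lemma \ref{lem:local}(2),
\[|F(T,x,X+he_i)-F(T,x,X)|\le Ce^{-c_0X_i}\qquad(X_i>0).\]
All derivatives in $(T,x,\xi)$ are bounded, so by the Landau--Kolmogorov interpolation inequality each of them satisfies the same estimate with $c_0/2$ in place of $c_0$. We may therefore define
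\[\Pi_iF=\mathbf 1_{\{X_i>0\}}\lim_{X_i\to\infty}F.\]
The limits are uniform, so the operations $\Pi_i$ can be composed, and they commute with each other and with these derivatives. Write
\[F=\sum_{J\subset\{1,\dots,d\}}\ \prod_{i\in J}(1-\Pi_i)\prod_{i\notin J}\Pi_i\,F.\]
The term indexed by $J$ has the form $F_J(T,x,X_J)\prod_{i\notin J}\mathbf 1_{\{X_i>0\}}$. The function $F_J$ and its derivatives in $(T,x,\xi)$ decay exponentially in $|X_i|$ for each $i\in J$, hence in $|X_J|$. Substituting $x_i=TX_i$ for $i\notin J$, we find that this term contributes
\[T^{|J|-d}\int_{\R^J}\int_{(0,\infty)^{J^c}}F_J\bigl(T,(TX_J,x_{J^c}),X_J\bigr)\,dx_{J^c}\,dX_J\]
to \eqref{eq:twoscale}. Differentiating in $T$ produces only polynomial factors in $X_J$. So the integral is smooth in $(T,\xi)$ down to $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Take a finite partition of unity subordinate to charts. Extend the coefficients of each chart so that Proposition \ref{prop:smooth} applies. The result follows from Remark \ref{rem:local} and Taylor's theorem in $T=\sqrt t$.
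\end{proof}

\section{The heat trace on a curvilinear polygonal domain}\label{s:polygon}

Theorem \ref{thm:poly} gives \eqref{eq:exp}. It remains to identify the coefficients.

\subsection{Structure of the vertex terms}
The germ of a corner is determined by $\alpha$, $\eps_0,\eps_1$, and a collection $\mathfrak c$ of germs of functions: $K$ in normal coordinates, and $k,\kappa$ on each side in arclength. These may be prescribed freely. The metric and the sides are recovered from the Jacobi and Frenet equations, smoothly in any parameters.

We shall need to allow \emph{every} $\alpha>0$. For $\alpha\ge2\pi$ the corner lies in the universal cover of a punctured disk, and \eqref{eq:chart} still gives a problem on a fan.

Let $\zeta$ be a smooth cutoff equal to $1$ near the vertex. Define $v_j$ to be the coefficient of $t^{j/2}$ in $\Tr(\zeta e^{-tP})$, minus $a_{j/2}^{\rm sm}(\zeta)$. By Remark \ref{rem:local}, \eqref{eq:smooth} holds for functions that vanish near the vertex. So $v_j$ depends only on the germ of the corner, and on $\Omega$ we have
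\[a_{j/2}=a^{\rm sm}_{j/2}(1)+\sum_Vv_j(V).\]
The endpoint terms added to $v_2$ in \S\ref{s:prelim} play no role until the last step of the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:universal}
For $j<0$, $v_j=0$. For $j\ge0$, $v_j$ is a polynomial of weight $j$ in the jets of $\mathfrak c$, with coefficients smooth in $\alpha\in(0,\infty)$.
\end{proposition}

\begin{proof}
We use a homogeneity argument familiar from the theory of natural tensors \cite{epstein}. By \eqref{eq:chart} and Proposition \ref{prop:smooth}, $v_j$ is smooth along every smooth finite-dimensional family of data $(\alpha,\mathfrak c)$. Dividing lengths by $\tau>0$ replaces $\mathfrak c$ by
\[\mathfrak c_\tau=\bigl(\tau^2K(\tau\,\cdot),\ \tau k(\tau\,\cdot),\ \tau\kappa(\tau\,\cdot)\bigr),\]
and $v_j(\mathfrak c_\tau)=\tau^jv_j(\mathfrak c)$. This family is smooth at $\tau=0$, so $v_j=0$ for $j<0$.

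Suppose that all jets of $\mathfrak h$ of weight at most $j$ vanish. Then $\mathfrak h_\tau=\tau^{j+1}\mathfrak e(\tau)$ for a smooth family $\mathfrak e$. Since $v_j(\mathfrak c_\tau+u\,\mathfrak e(\tau))$ is smooth in $(\tau,u)$,
\[\tau^j\bigl(v_j(\mathfrak c+\mathfrak h)-v_j(\mathfrak c)\bigr)=O(\tau^{j+1}).\]
Thus $v_j$ depends only on the jets of weight at most $j$. It is a smooth, weighted homogeneous function of these, and hence a polynomial.
\end{proof}

\subsection{Vertex contributions}
For a function $h$ on $[0,\alpha]$, write $h_i=h(\theta_i)$, and let $\dot h_0=h'(0)$ and $\dot h_1=-h'(\alpha)$ be its inward derivatives. Choose numbers $K,\kappa_i,\kappa_i'$, with $\kappa_i=\kappa_i'=0$ on Dirichlet sides. Choose functions with $\phi''=-\phi$ and $\omega''=-4\omega$, and set
\[\psi=\tfrac18(5\phi^2-\phi'^2)-\tfrac12K+\omega,\qquad k_i=-\tfrac12\dot\phi_i,\qquad k_i'=-\tfrac12\dot\omega_i.\]
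Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ for $r\le\frac12$ and to $0$ for $r\ge1$. For small $\tau$ put
\[w=\chi(r)\bigl(\tau r\phi+\tau^2r^2\psi\bigr),\qquad b_i=\chi(r)\bigl(\tau\kappa_i+\tau^2r(\kappa_i'+\tfrac12\kappa_i\phi_i)\bigr).\]
Let $P_\tau$ be the operator of the form $\int_W|\nabla u|^2dz+\sum_i\int b_i|u|^2dr$ in $L^2(W,(1+w)dz)$. It is the Laplacian of the metric $(1+w)|dz|^2$, with Robin parameters $b_i(1+w)^{-1/2}$.

This metric has Gauss curvature $-\frac12(1+w)^{-1}(\pa_x^2+\pa_y^2)\log(1+w)$, and its sides have curvature $-\frac1{2r}(1+w)^{-3/2}\dot w_i$. Expanding at $r=0$ shows that the jets of weight at most two are $\tau^2K$, $\tau k_i$, $\tau^2k_i'$, $\tau\kappa_i$ and $\tau^2\kappa_i'$. All such jets occur if $\sin2\alpha\ne0$. Near the vertex, $\tau$ acts by dilation, so the vertex terms are $\tau^lv_l$.

We first compute modulo terms in which the two sides do not interact. Let
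\[z_i=(K,k_i,k_i',\kappa_i,\kappa_i',\phi_i,\omega_i),\]
and give $\phi$ and $\omega$ the weights $1$ and $2$. For $j=1,2$, a function of the model data, which include $\alpha,\eps_0,\eps_1$, is \emph{split} if it has the form
\begin{equation}\label{eq:split}
\alpha\bigl(eK+e'(\phi^2+\phi'^2)\bigr)+E^0_{\eps_0}(z_0)+E^1_{\eps_1}(z_1).
\end{equation}
Here the $E^i_\eps$ are polynomials of weight $j$ with constant coefficients, and $e,e'$ are constants which vanish if $j=1$. Note that $\phi^2+\phi'^2$ is independent of $\theta$. The split functions form a finite-dimensional space $\cS_j$, and $\equiv$ denotes equality modulo $\cS_j$.

The integral over $[0,\alpha]$ of any polynomial of weight $j$ in $K,\phi,\phi',\omega,\omega'$ is split. This is because $\phi$, $\phi'$, $\phi\phi'$, $\phi^2-\phi'^2$, $\omega$ and $\omega'$ are derivatives of such polynomials.

Let $U$ be the measure $\lambda w\,dz+\sum_ib_i\,dr$ on $\overline W$. Let $G^{\rm reg}$ be the diagonal value of $G$ minus the free kernel; on a Neumann side we subtract twice the free kernel. Let $\cL_j(\lambda)$ be the coefficient of $\tau^j$ in
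\[\int G^{\rm reg}\,dU-\frac12\iint G(z,z')^2\,dU(z)\,dU(z').\]

\begin{lemma}\label{lem:reduce}
Let $j=1$ or $2$. If $\lambda^{j/2}\cL_j(\lambda)\equiv L_j+o(1)$ as $\lambda\to\infty$, pointwise in the model data, then $v_j\equiv-L_j/\Gamma(j/2)$.
\end{lemma}

\begin{proof}
Let $R_\tau=(P_\tau+\lambda)^{-1}$, and let $\zeta\ge0$ be a radial cutoff equal to $1$ for $r\le2$. By Proposition \ref{prop:smooth}, $\lambda\Tr(\zeta R_\tau^2)$ is smooth in $(\lambda^{-1/2},\tau)$. Since $R_\tau^2=\int_0^\infty te^{-t(P_\tau+\lambda)}dt$, its expansion is given by
\begin{equation}\label{eq:resexp}
\Tr(\zeta R_\tau^2)\sim\sum_l\Gamma(\tfrac l2+2)\bigl(a_{l/2}^{\rm sm}(\zeta)+\tau^lv_l\bigr)\lambda^{-l/2-2},
\end{equation}
and this may be differentiated in $\tau$. The coefficient of $\tau^j$ in each $a^{\rm sm}_{l/2}(\zeta)$ is split. For the edge integrals this is immediate. For the interior integral it follows from rotation invariance of the density, on integrating first in $\theta$.

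The coefficient of $\tau^j$ in $R_\tau^2$ is a finite sum of products, each containing a factor $w$ or $b_i$. Rescale by $\sqrt\lambda$, and apply the weighted estimates of Lemma \ref{lem:local} on a unit cube at distance $L$ from the support of that factor. The factor gains $e^{-c_0L}$. Summing over cubes shows that each product is trace class, and that dropping $\zeta$ costs $O(\lambda^{-\infty})$.

Put $B=R_0U$, acting on $\cV$. Restriction from $\cV$ to $L^2$ of a bounded part of $W$, or of a side, lies in $\mathfrak S_4$. So $B$ is Hilbert--Schmidt, and $\Tr B^2=\iint G^2\,dU\,dU$. From $R_\tau=(1+B)^{-1}R_0(1+w)$ and $\pa_\lambda B=R_0w-R_0B$ we obtain
\[R_\tau-R_0=[R_0,B]+[B,BR_0]+\pa_\lambda B-B\,\pa_\lambda B+O(\tau^3).\]
Apply $-\pa_\lambda$. Every resulting product is trace class by the same estimates, so the commutators have trace zero. Through order $\tau^2$, the trace of $R_\tau^2-R_0^2$ is therefore $-\Tr\pa_\lambda^2B+\frac12\pa_\lambda^2\Tr B^2$. The free kernel contributes multiples of $\int w\,dz$ and $\int b_i\,dr$ to $\Tr\pa_\lambda^2B$, and these are split. Hence the coefficient of $\tau^j$ is $\equiv-\pa_\lambda^2\cL_j$.

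Let $\mathcal F$ be a finite linear combination of evaluations at model data which annihilates $\cS_j$. By \eqref{eq:resexp},
\[-\pa_\lambda^2\mathcal F(\cL_j)=\Gamma(\tfrac j2+2)\mathcal F(v_j)\lambda^{-j/2-2}+O(\lambda^{-\infty}).\]
Integrate twice, using $\mathcal F(\cL_j)\to0$. This gives $\mathcal F(L_j+\Gamma(j/2)v_j)=0$. As $\cS_j$ is finite-dimensional, a function annihilated by every such $\mathcal F$ belongs to it.
\end{proof}

\begin{lemma}\label{lem:modsplit}
Formulas \eqref{eq:v1} and \eqref{eq:v2} hold for the model modulo split functions.
\end{lemma}

\begin{proof}
Let $T=\lambda^{-1/2}$, and define $N_p^T$ like $N_p$, with an extra factor $\chi(Tr)$ in the integrand. Let $U_1$ be the coefficient of $\tau$ in $U$. By \eqref{eq:green} and Plancherel's theorem, $\lambda\iint G^2dU_1dU_1$ equals
\begin{equation}\label{eq:second}
\iint\Bigl((N_3^T)^2M+2N_3^TN_1^T\sum_i\kappa_iM_i+(N_1^T)^2\sum_{i,l}\kappa_i\kappa_lZ_{il}\Bigr)d\varrho(\mu)\,d\varrho(\nu).
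\end{equation}
Here $M=\iint\phi(\theta)\phi(\theta')g_\mu g_\nu\,d\theta\,d\theta'$, and for Robin sides
\[M_i=\int_0^\alpha\phi(\theta)\,(g_\mu g_\nu)(\theta_i,\theta)\,d\theta,\qquad Z_{il}=(g_\mu g_\nu)(\theta_i,\theta_l).\]
The integral converges absolutely: the outer terms give squared Hilbert--Schmidt norms, and the middle term gives the corresponding inner product. Similarly, $G^{\rm reg}$ is given by \eqref{eq:green} with $\gamma_\mu-\coth(\pi\mu)/2\mu$ in place of $g_\mu$, the subtracted term being doubled on a side. That term contributes split functions.

By \eqref{eq:A0}--\eqref{eq:AZ}, all our angular integrals are polynomials in $c(\mu),c(\nu),s$. For fixed $\mu,\nu$ they become split when we set $c=1$ and $s=0$. Write $\{\cdot\}$ for an expression minus this value. Modulo $\cS_j$, we may replace each angular integral by its bracket, since the functionals $\mathcal F$ annihilate the difference under the integral sign.

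We can now let $T\to0$. In the linear terms we use dominated convergence, since $0\le N_p^T\le N_p$ on the diagonal. In \eqref{eq:second}, the formulas of the appendix and $Q\ge1+\mu^2+\nu^2$ show that the brackets are bounded by
\[C(1+\mu^{-2})(1+\nu^{-2})(e^{-\alpha\mu}+e^{-\alpha\nu}).\]
The functions $N_p$ are square integrable against this weight, so it suffices to show that $N_p^T\to N_p$ in that $L^2$ space. For fixed $\mu$, $N_p-N_p^T$ is the transform of $h=(1-\chi(Tr))r^pK_{\ii\mu}$, which is supported in $r\ge1/2T\geq1$. Use Plancherel's theorem for $\nu\ge1$, and Cauchy--Schwarz with $|K_{\ii\nu}|\le K_0$ for $\nu\le1$. This gives
\[\int(1+\nu^{-2})|N_p-N_p^T|^2\,d\varrho(\nu)\le C\|h\|^2\le2CT\,N_{2p+1}(\mu,\mu).\]
The density of $N_{2p+1}(\mu,\mu)\,d\varrho$ is $O(\mu^2)$ at zero and grows polynomially. The convergence follows, by symmetry in $\mu,\nu$.

For $j=1$, \eqref{eq:N}, \eqref{eq:Ndiag} and \eqref{eq:A1} now give
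\begin{align*}
L_1&=\int_0^\infty\frac{\mu\tanh\pi\mu}2\Bigl\{\frac{1+4\mu^2}8\int_0^\alpha\phi\gamma_\mu+\sum_i\kappa_i\gamma_\mu(\theta_i)\Bigr\}d\mu\\
&=-\frac12\int_0^\infty(p_0+p_1)(\mu,\mu)\,(c-1)\tanh\pi\mu\,d\mu.
\end{align*}
For $j=2$, the linear term tends to
\[\int_0^\infty\Bigl\{\frac{2\mu^2(1+\mu^2)}{3\pi}\int_0^\alpha\psi\gamma_\mu+\frac{\mu^2}\pi\sum_i(\kappa_i'+\tfrac12\kappa_i\phi_i)\gamma_\mu(\theta_i)\Bigr\}d\mu.\]
The limit of \eqref{eq:second} is computed in \eqref{eq:Afinal}. Subtracting half of it cancels the terms $\frac18(5\phi^2-\phi'^2)$ and $\frac12\kappa_i\phi_i$. Apply \eqref{eq:A0} and \eqref{eq:A1} to the remaining part $\omega-K/2$ of $\psi$. The result is
\begin{align*}
-L_2={}&\frac1{6\pi}\int_0^\infty\mu(c-1)\Bigl(\alpha K(1+\mu^2)+\sum_i\bigl((\mu^2+2\eps_i)k_i'-6\kappa_i'\bigr)\Bigr)d\mu\\
&+\frac12\iint S\,\Bigl((p_0^2+p_1^2)\bigl(c(\mu)c(\nu)-1\bigr)+2p_0p_1s\Bigr)d\mu\,d\nu.
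\end{align*}
The expressions $-L_1/\sqrt\pi$ and $-L_2$ differ from \eqref{eq:v1} and \eqref{eq:v2} by split functions. Lemma \ref{lem:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only \eqref{eq:v1} and \eqref{eq:v2} remain. Let $\delta_j$ be $v_j$ minus its asserted value. By Proposition \ref{prop:universal}, it is a polynomial in $K,k_i,k_i',\kappa_i,\kappa_i'$ with coefficients continuous in $\alpha\in(0,\infty)$. By Lemma \ref{lem:modsplit}, it has the form \eqref{eq:split} on the model. It is invariant under exchange of the sides, so by averaging we may take $E^0_\eps=E^1_\eps=E_\eps$.

\emph{Angles near $2\pi$ and $4\pi$.} Give both sides the same fixed data $\eps,k,k',\kappa,\kappa'$. In the model, with $\phi$ and $\omega$ even about $\alpha/2$,
\[\phi_i=-2k\cot(\alpha/2),\qquad\omega_i=-k'\cot\alpha,\qquad\phi^2+\phi'^2=\phi_i^2+4k^2.\]
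But $\delta_j$ stays bounded as $\alpha\to2\pi$ and as $\alpha\to4\pi$. Taking $k=0$ shows that $E_\eps$ does not contain $\omega_i$. If $e''$ is the coefficient of $\phi_i^2$ in $E_\eps$, the double poles give $2\pi e'+2e''=4\pi e'+2e''=0$, so $e'=e''=0$. The simple pole then shows that $E_\eps$ does not contain $\phi_i$. Thus $\delta_j=e\alpha K+E_{\eps_0}+E_{\eps_1}$ involves only geometric data. By continuity this holds for all angles and all such data.

\emph{The angle $\pi$.} Regard a smooth boundary point as a vertex. The two sides have equal $\eps,k,\kappa$ and opposite $k',\kappa'$. Here $v_j=0$ by \eqref{eq:smooth}. The asserted values vanish as well, since $c(\mu)=\coth\pi\mu$ and $c(\mu)c(\nu)+s=c_*$. Hence $\delta_1=0$, and for some constants $d_0,d_1,d'$,
\[\delta_2=e(\alpha-\pi)K+\sum_i(d_{\eps_i}k_i'+d'\kappa_i').\]

\emph{The angle $\pi/2$.} Take the quadrant with both sides of type $\eps$, and let $\sigma=2\eps-1$. Its diagonal heat kernel is
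\[H=(4\pi t)^{-1}(1+\sigma e^{-x^2/t})(1+\sigma e^{-y^2/t}).\]
Use the metric $(1+\tau h)|dz|^2$ and, if $\eps=1$, wall coefficients $\tau b_i$, where now $h$ and $b_i$ are arbitrary smooth compactly supported functions. We may drop the cutoff from the first variation of the trace, as in Lemma \ref{lem:reduce}. By Duhamel's formula that variation is
\begin{equation}\label{eq:var}
-t\pa_t\int hH\,dz-t\sum_i\int b_iH\,dr+O(t^\infty).
\end{equation}
Taylor expansion gives the coefficient of $t$ as
\[-\frac\sigma{48\pi}\int_{\pa W}\dn^3h-\frac{h_{xy}(0)}{16\pi}-\frac{(h_{xx}+h_{yy})(0)}{64}-\frac{b_0'(0)+b_1'(0)}{4\pi}.\]
To first order, $K=-\frac\tau2(h_{xx}+h_{yy})$, $k_i'=-\frac\tau2h_{xy}(0)$ and $\kappa_i'=\tau b_i'(0)$. Among the integrals in \eqref{eq:aone} only $\frac\sigma{24\pi}\int\dn K$ has a first variation, namely $-\frac\sigma{48\pi}\bigl(\int_{\pa W}\dn^3h-2h_{xy}(0)\bigr)$. So the linear part of $v_2$ is
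\[\frac K{32}+\frac{1+4\eps}{48\pi}(k_0'+k_1')-\frac{\kappa_0'+\kappa_1'}{4\pi}.\]
This agrees with \eqref{eq:v2}, because here $I_1=\frac14$ and $I_3=\frac18$. Therefore $e=d_0=d_1=d'=0$.
\end{proof}

\subsection{Geodesic polygons}
Schueth \cite[Conjecture 5.5]{sch1} conjectured that her formula for the vertex term of order $t^2$ holds for every angle when the Hessian of $K$ at the vertex is a multiple of the metric.

\begin{theorem}\label{thm:schueth}
Let $V$ be a vertex of angle $\alpha\in(0,2\pi]$ with geodesic Dirichlet sides, and suppose that the Hessian of $K$ at $V$ is a multiple of the metric. With $q_n=(\pi/\alpha)^n-\alpha/\pi$,
\[v_4(V)=\Bigl(\frac{q_5}{5040}+\frac{q_3}{1440}+\frac{q_1}{360}\Bigr)K(V)^2-\Bigl(\frac{q_5}{30240}+\frac{q_3}{2880}+\frac{q_1}{360}\Bigr)\Delta K(V).\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:universal}, $v_4=f_1(\alpha)K^2+f_2(\alpha)\Delta K$. The function $f_1$ is determined by constant curvature, where it has the stated value by \cite[Corollary 3.37]{ucar}; see also \cite[\S1]{sch1}.

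To find $f_2$, take $w=\tau^4\chi(r)r^4$, so that $K(0)=0$ and $\Delta K(0)=32\tau^4$. The proofs of Lemmas \ref{lem:reduce} and \ref{lem:modsplit} apply with $j=4$, if $\cS_4$ is the space of affine functions of $\alpha$. Only the term linear in $U$ occurs. By \eqref{eq:Ndiag} and \eqref{eq:A0},
\[32f_2\equiv-\int N_6\,\frac{\alpha(c-1)}{2\mu}\,d\varrho\equiv-\frac{4\alpha}{15\pi}(I_5+5I_3+4I_1).\]
So $f_2$ differs from the stated coefficient by an affine function. Both vanish at $\alpha=\pi$.

At $\alpha=\pi/2$, the coefficient of $t^2$ in \eqref{eq:var} with $h=\chi r^4$ is $-\frac14$. The smooth terms have no first variation here. Indeed, the linear part of $\mathsf e_4$ is a multiple of $\Delta^2K$, and each linear term of $\mathsf e_{4,0}$ has an odd number of normal derivatives of $K$. Both integrate to zero, since $K$ is even across each side. Thus $f_2(\pi/2)=-\frac1{128}$, which is the stated value, and the affine function is zero.
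\end{proof}

\subsection{Curved edges as spectral invariants}
For the pure Dirichlet condition, the next result is due to Looi and Sher \cite{ls}, who extended a theorem of Enciso and G\'omez-Serrano \cite{egs}.

\begin{theorem}
Let $\Omega\subset\R^2$ be a curvilinear polygonal domain with a Dirichlet or Neumann condition on each edge. Assume that $(\pi-\alpha)(k_0+k_1)\ge0$ at vertices with $\eps_0=\eps_1$, and that $k_0,k_1\le0$ at the others. If $\Omega$ is isospectral to a Euclidean polygon with Dirichlet or Neumann edges, then every edge of $\Omega$ is straight. In particular, this applies to all convex $\Omega$ with the Neumann condition.
\end{theorem}

\begin{proof}
The polygon has $a_{1/2}=0$. The factor $c(\mu)\tanh\pi\mu-1$ in \eqref{eq:v1} has the sign of $\pi-\alpha$ if $\eps_0=\eps_1$, and is negative otherwise. So $v_1\ge0$ at every vertex of $\Omega$, and \eqref{eq:ahalf} forces $k=0$.
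\end{proof}

\begin{remark}
A jump in curvature without a corner, as on a stadium, first produces a vertex term at order $t$. For Dirichlet sides and $\alpha=\pi$ we have $v_0=v_1=0$, while
\[v_2=-\frac{(k_0-k_1)^2}8\iint\frac{\mu^2\nu^2\,d\mu\,d\nu}{(\cosh\pi\mu+\cosh\pi\nu)^2}=-\frac{(k_0-k_1)^2}{360\pi^2}.\]
The integral is evaluated in the variables $\mu\pm\nu$, using the moments listed in the appendix.
\end{remark}

\appendix
\section{Calculation of the angular integrals}

\subsection{Linear terms}
If side $0$ is Dirichlet, then $\mu\gamma_\mu=\sinh\mu\theta\,(\cosh\mu\theta-c\sinh\mu\theta)$. Otherwise $\mu\gamma_\mu=\cosh\mu\theta\,(c\cosh\mu\theta-\sinh\mu\theta)$. In particular
\begin{equation}\label{eq:A0}
\gamma_\mu(\theta_i)=\frac{\eps_ic}\mu,\qquad\int_0^\alpha\gamma_\mu=\frac{\alpha c}{2\mu}+\frac{\eps_0+\eps_1-1}{2\mu^2}.
\end{equation}
At $\theta_i$ the inward derivative of $\gamma_\mu$ is $1-2\eps_i$, and its second derivative is $(2\eps_i-1)2\mu c$. Also $\gamma_\mu'''=4\mu^2\gamma_\mu'$. So if $h''=-n^2h$ with $n>0$, then $(n^2+4\mu^2)h\gamma_\mu$ is the derivative of $h\gamma_\mu'+n^{-2}h'\bigl(\gamma_\mu''-(n^2+4\mu^2)\gamma_\mu\bigr)$. Hence
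\begin{equation}\label{eq:A1}
(n^2+4\mu^2)\int_0^\alpha h\gamma_\mu=\sum_i\Bigl(\dot h_i\Bigl(\frac{2\mu^2}{n^2}+\eps_i\Bigr)\frac c\mu+(2\eps_i-1)h_i\Bigr).
\end{equation}

\subsection{Quadratic terms}
Put $\Sigma=1+\mu^2+\nu^2$ and $A_\pm=1\pm(\mu^2-\nu^2)$, and write $\Sym F=F(\mu,\nu)+F(\nu,\mu)$. If $u''=\mu^2u$ and $v''=\nu^2v$, differentiation shows that
\begin{equation}\label{eq:rellich}
Q\phi uv=\bigl(\phi(A_+u'v+A_-uv')-\phi'(\Sigma uv-2u'v')\bigr)'.
\end{equation}
For each side we use the following notation.
\[\begin{array}{c|ccccc}
&u_i^\mu&\beta_i&\tilde\beta_i&D_i&n_i\\\hline
\text{Robin}&g_\mu(\theta_i,\cdot)&-2k_i\Sigma&4k_i&A_-c(\mu)/\mu&-1\\
\text{Dirichlet}&\dot g_\mu(\theta_i,\cdot)&4k_i&-2k_i\Sigma&A_+\mu c(\mu)&\mu\nu
\end{array}\]
Here $\dot g_\mu$ is the inward derivative in the first variable. Let $M_i=\int\phi u_i^\mu u_i^\nu$. Let $Z_{il}$ be the product of the values of $u_i^\mu$ and $u_i^\nu$ at $\theta_l$ if side $l$ is Robin, and of their inward derivatives if it is Dirichlet. This extends the notation of \eqref{eq:second}.

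Integrate \eqref{eq:rellich} with $u=g_\mu(\cdot,\theta')$ and $v=g_\nu(\cdot,\theta')$. At $\theta'$, both $u'$ and $v'$ jump by $-1$, and $u'v'$ jumps by $-\frac12(\gamma_\mu'+\gamma_\nu')$. Multiplying by $\phi(\theta')$ and integrating again gives
\begin{equation}\label{eq:AM}
QM=\sum_i\beta_iM_i+\Sym\int_0^\alpha(\phi\phi'\gamma_\mu'+A_-\phi^2\gamma_\mu).
\end{equation}
The last integral reduces to \eqref{eq:A0} and \eqref{eq:A1} by means of
\begin{equation}\label{eq:parts}
\int_0^\alpha\phi\phi'\gamma_\mu'+\sum_i\phi_i\dot\phi_i\gamma_\mu(\theta_i)=\int_0^\alpha(\phi^2-\phi'^2)\gamma_\mu.
\end{equation}
At $\theta_i$, the value and inward derivative of $u_i^\mu$ are $(c/\mu,-1)$ for a Robin side and $(1,-\mu c)$ for a Dirichlet side. At the other end, $u_i^\mu$ satisfies the boundary condition. Integrating \eqref{eq:rellich} with $u=u_i^\mu$ and $v=u_i^\nu$ therefore gives
\begin{equation}\label{eq:AMi}
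QM_i=\sum_l\beta_lZ_{il}+\tilde\beta_i+\phi_i\Sym D_i.
\end{equation}
Solving for $u_i^\mu$ from the same initial values gives
\begin{equation}\label{eq:AZ}
\mu\nu Z_{ii}=n_i^2c(\mu)c(\nu),\qquad\mu\nu Z_{01}=\mu\nu Z_{10}=n_0n_1s.
\end{equation}

By \eqref{eq:N}, the limit of \eqref{eq:second}, with brackets inserted, is
\[\mathcal Q=\iint\mu\nu S\,\Bigl\{\frac{Q^2}{64}M+\frac Q4\sum_i\kappa_iM_i+\sum_{i,l}\kappa_i\kappa_lZ_{il}\Bigr\}\,d\mu\,d\nu.\]
Substitute \eqref{eq:AM} and \eqref{eq:AMi}. The bracket removes the terms with $\tilde\beta_i$. The terms with $Z_{il}$ sum to $\sum(\frac18\beta_i+\kappa_i)(\frac18\beta_l+\kappa_l)Z_{il}$, and $n_i(\frac18\beta_i+\kappa_i)=p_i$. By symmetry, the other terms contribute
\begin{equation}\label{eq:rest}
2\int_0^\infty\mu\,\Bigl\langle\Bigl\{\frac Q{64}\int_0^\alpha(\phi\phi'\gamma_\mu'+A_-\phi^2\gamma_\mu)+\sum_i\Bigl(\frac{\beta_i}{64}+\frac{\kappa_i}4\Bigr)\phi_iD_i\Bigr\}\Bigr\rangle\,d\mu,
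\end{equation}
where $\langle F\rangle=\int_0^\infty\nu SF\,d\nu$.

Since $4S=\sech^2\frac{\pi(\nu-\mu)}2-\sech^2\frac{\pi(\nu+\mu)}2$, for an even polynomial $F(\nu)$ we have
\[\pi\langle F\rangle=\int_\R(\mu+x)F(\mu+x)\,\tfrac\pi4\sech^2\tfrac{\pi x}2\,dx.\]
The moments of orders $0,2,4,6$ of this density are $1,\frac13,\frac7{15},\frac{31}{21}$. Expanding the polynomials, we find
\[\langle A_+\rangle=0,\quad\langle A_-\rangle=\frac{2\mu}\pi,\quad\langle Q\rangle=\langle\Sigma A_-\rangle=\frac14\langle QA_-\rangle=\frac{16}{3\pi}\mu(1+\mu^2).\]
Insert these in \eqref{eq:rest} and use \eqref{eq:parts}. Together with \eqref{eq:AZ}, this yields
\begin{equation}\label{eq:Afinal}
\begin{aligned}
\mathcal Q={}&\iint S\,\Bigl((p_0^2+p_1^2)\bigl(c(\mu)c(\nu)-1\bigr)+2p_0p_1s\Bigr)d\mu\,d\nu\\
&+\int_0^\infty\Bigl\{\frac{\mu^2(1+\mu^2)}{6\pi}\int_0^\alpha(5\phi^2-\phi'^2)\gamma_\mu+\frac{\mu^2}\pi\sum_i\kappa_i\phi_i\gamma_\mu(\theta_i)\Bigr\}d\mu.
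\end{aligned}
\end{equation}

\end{document}
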